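\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}

\newtheorem{thmIntro}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\K}{\mathbb{K}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\alg}{\mathrm{alg}}
\newcommand{\eq}{\mathrm{eq}}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\acl}{acl}
\DeclareMathOperator{\dcl}{dcl}
\DeclareMathOperator{\tp}{tp}
\DeclareMathOperator{\trdeg}{trdeg}
\DeclareMathOperator{\ev}{ev}

\title{Fields interpretable in pseudo algebraically closed fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

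\begin{abstract}
We prove that an infinite field interpretable in a pseudo algebraically closed field $K$ of finite degree of imperfection is definably isomorphic to a finite extension of $K$, unless it comes from the absolute Galois group of $K$. The latter cannot happen if $K$ is $\omega$-free or, more generally, Frobenius.
\end{abstract}

\section{Introduction}

Pseudo algebraically closed (PAC) fields, over which every absolutely irreducible variety has a rational point, entered model theory in 1968 with the work of Ax on finite fields \cite{Ax}. A basic question about such a field is which other fields it interprets. Poizat \cite{Poizat} showed that an algebraically closed field interprets no infinite field but itself. Messmer \cite{Messmer} showed that a separably closed field of finite degree of imperfection interprets only its finite extensions. Pseudofinite fields, and more generally perfect PAC fields that are \emph{bounded} (have finitely many extensions of each degree), were analysed by Hrushovski \cite{Hrushovski} and Hrushovski--Pillay \cite{HP}.

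All these fields have simple theories, while an unbounded PAC field never does \cite{Ch99}. In the unbounded case Chatzidakis described the imaginaries \cite{Ch19}, and definable groups have recently been studied, for perfect Frobenius and $\omega$-free fields, by Chatzidakis--Ramsey \cite{CR} and Bossut \cite{Bossut}. To our knowledge the interpretable fields had not been determined, even for $\omega$-free PAC fields of characteristic zero. We determine them here. Parameters are allowed throughout, and \emph{finite degree of imperfection} means that the characteristic is $0$, or that it is $p$ and $[K:K^p]<\infty$.

\begin{thmIntro}\label{Frob}
Let $K$ be an $\omega$-free PAC field, or more generally a Frobenius field, of finite degree of imperfection. Then every infinite field interpretable in $K$ is definably isomorphic to a finite extension of $K$.
\end{thmIntro}

Some hypothesis on the Galois group is needed. By a construction of Cherlin, van den Dries and Macintyre, any graph can be interpreted in a perfect PAC field by means of its finite Galois extensions \cite{CDM}, \cite[Chapter 28]{FJ}. Hence every field is interpretable in some PAC field. Our main result says that the Galois group is the only source of exceptions. We write $S(K)$ for the complete system of the absolute Galois group of $K$, the many-sorted structure formed by its finite quotients. The Galois sorts of $K$, of which $K^\times/(K^\times)^2$ in characteristic different from $2$ is a typical example, are defined in Section \ref{MT}.

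\begin{thmIntro}\label{Main}
Let $K$ be a PAC field of finite degree of imperfection and $F$ an infinite field interpretable in $K$. Then exactly one of the following holds:
\begin{itemize}
\item[(i)] $F$ is definably isomorphic to a finite extension of $K$;
\item[(ii)] $F$ is internal to the Galois sorts of $K$.
\end{itemize}
In the second case $F$ is isomorphic to a field interpretable in $S(K)$.
\end{thmIntro}

Theorem \ref{Main} implies Theorem \ref{Frob}. A Frobenius field is a PAC field whose absolute Galois group has the embedding property, and the complete system of such a group is $\aleph_0$-categorical \cite{Ch98}. In a field interpretable in an $\aleph_0$-categorical structure the nonzero elements have bounded multiplicative order, so the field is finite. Case (ii) is also impossible when $K$ is bounded, perfect or not, since the Galois sorts are then finite.

Theorem \ref{Main} makes no tameness assumption on the theory of $K$. It does not cover fields of infinite degree of imperfection, which have further imaginaries such as $K/K^p$.

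\section{Overview}

We begin with a case in which everything is visible. The argument is the one used by Otero--Peterzil--Pillay \cite{OPP} over real closed fields and by Halevi--Hasson--Peterzil \cite{HHP} over valued fields.

\begin{proposition}[The tangent argument]
Let $(F,\oplus,\otimes)$ be a field with underlying set $K^d$, where $K$ is an infinite field, $d>0$, and both operations are polynomial maps. Then $F$ embeds definably in the ring $M_d(K)$.
\end{proposition}
\begin{proof}
Let $\rho(\lambda)$ be the differential of $x\mapsto\lambda\otimes x$ at $0_F$. Since $x\oplus 0_F=0_F\oplus x=x$, the differential of $\oplus$ at $(0_F,0_F)$ is the addition of tangent vectors. By the chain rule $\rho$ is a unital ring homomorphism, and it is injective because $F$ is a field.
\end{proof}

Three things go wrong in general. The elements of $F$ are imaginaries, and a part of them may be invisible to $K$-valued functions. The operations are only algebraic correspondences, and the branch taken at a given point depends on the Galois group, over which we have no control. Finally, in positive characteristic the differentials may vanish, and if $K$ is imperfect the definable closure of a single element may have infinite transcendence degree.

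\paragraph{Strategy:}
To an imaginary $x$ we attach the algebraically closed field $[x]$ generated by the field elements that are algebraic over $x$. We show that $[x,y]$ is algebraic over $[x][y]$, and that $F$ is internal to the Galois sorts if all the fields $[x]$, $x\in F$, are trivial. Otherwise the amenability of the affine group of $F$ provides generic elements. Using generic affine translates we cut out of $[x]$ a \emph{coordinate field} $C(x)$, of bounded transcendence degree, on which affine maps act separably. The derivations of $C(x)$ form a tangent space at $x$. Addition identifies the tangent spaces at all generic elements, whatever their types, and $F$ acts linearly on the resulting space. This action turns out to be definable. Thus $F$ becomes a subfield of a finite extension of $K$, and it remains to identify such subfields.

\paragraph{Paper structure:}
Section \ref{MT} collects the background on PAC fields. In Section \ref{Imag} we prove what we need about imaginaries. Generic elements and coordinate fields are constructed in Section \ref{Coord}, and the tangent representation in Section \ref{Tangent}. The last section treats the two cases of Theorem \ref{Main} and puts them together.

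\section{Some model theory of PAC fields}\label{MT}

\subsection{Closed subfields}

We fix a PAC field $K$ of finite degree of imperfection and a large saturated elementary extension $\K$. Parameter sets are small subsets of $\K^{\eq}$, and $\acl$, $\dcl$ are taken in $\K^{\eq}$. We write $A^s$ and $A^{\alg}$ for the separable and algebraic closures of a field $A$, and $\Gal(A)$ for its absolute Galois group. We set $\Omega=\K^{\alg}$ and $k=K^{\alg}$. Independence of fields means algebraic independence.

In characteristic $p$ we fix a $p$-basis $t$ of $K$. It is also a $p$-basis of $\K$, so each $a\in\K$ is uniquely a sum $\sum_\nu a_\nu^{p^n}t^\nu$ over the multi-indices $\nu$ with entries smaller than $p^n$. We put $\Lambda_n(a)=(a_\nu)_\nu$, and likewise for tuples. The map $\Lambda_n$ is a $K$-definable bijection with polynomial inverse. In characteristic $0$ we let $\Lambda_n$ be the identity, conditions on $p$-bases are void, and ``a power of $p$'' means $1$.

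For $K\subseteq A\subseteq\K$, the extension $\K/A$ is separable if and only if $t$ is a $p$-basis of $A$. Such fields are closed under composita. We call a small field $A$ with $K\subseteq A\subseteq \K$ \emph{closed} if $\K/A$ is regular. For example, $\acl(KB)\cap\K$ is closed for every parameter set $B$. If $E$ is closed and $a$ is a tuple in $\K$, we put $E\langle a\rangle=\bigcup_nE(\Lambda_n(a))$. The field $E\langle a\rangle^s\cap\K$ is closed.

\begin{fact}[{\cite[Theorem 20.3.3]{FJ}}]\label{EET}
For $i=1,2$ let $N_i$ be a PAC field that is a regular extension of $A_i$, and assume that $N_1,N_2$ have the same degree of imperfection. Let $\varphi:A_1^s\to A_2^s$ be an isomorphism with $\varphi(A_1)=A_2$. Suppose there is an isomorphism $\psi:\Gal(N_1)\to\Gal(N_2)$ such that $\varphi g=\psi(g)\varphi$ on $A_1^s$ for all $g$. Then $\varphi|_{A_1}$ is a partial elementary map from $N_1$ to $N_2$.
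\end{fact}

In particular, if $A,B$ are closed and $\varphi:A^s\to B^s$ commutes with $\Gal(\K)$, then $\varphi|_A$ is elementary. We call such a $\varphi$ \emph{equivariant}, and \emph{equivariant over $E$} if it is also the identity on $E^s$. The next two lemmas are standard.

\begin{lemma}\label{SameGal}
Let $N\succeq K$ and let $D$ be a regular extension of $N$ with $p$-basis $t$. Then $D$ is contained in an elementary extension $N'$ of $N$ for which $\Gal(N')\to\Gal(N)$ is an isomorphism.
\end{lemma}
\begin{proof}
The group $\Gal(N)$ is projective \cite[Theorem 11.6.2]{FJ}, so $\Gal(D)\to\Gal(N)$ has a section. Its fixed field $D'$ is regular over $N$, has $p$-basis $t$, and satisfies $D'^s=D'N^s$. If $V$ is an absolutely irreducible variety over $D'$, then $D'(V)$ lies in a regular extension of $D'$ with $p$-basis $t$: write each member of a separating transcendence basis as $\sum_\nu x_\nu^pt^\nu$ with new indeterminates $x_\nu$, and repeat. Alternating the two steps and taking unions, we reach a PAC field $N'$, regular over $N$, with $p$-basis $t$ and $N'^s=N'N^s$. The extension is elementary by Fact \ref{EET}.
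\end{proof}

\begin{lemma}\label{Param}
Let $Y\subseteq\K^m$ be definable and infinite. There are a smooth absolutely irreducible variety $V$ and a nonconstant morphism $f:V\to\mathbb{A}^m$, both over $\K$, such that $f(V(\K))\subseteq Y$.
\end{lemma}
\begin{proof}
Let $Y$ be defined over the closed field $E$ and let $a\in Y\setminus E^m$. The locus $W_n$ of $\Lambda_n(a)$ over $E$ is absolutely irreducible. Consider a smooth dense open $U\subseteq W_n$ and a connected finite \'etale Galois cover $U'\to U$, both over $E$. Let $X(U')$ be the set of those $a'$ for which $\Lambda_n(a')\in U$ and the fibres of $U'$ above $\Lambda_n(a)$ and $\Lambda_n(a')$ are isomorphic torsors over $\K$. These definable sets form a downward directed family.

If $a'$ lies in all of them, then $a\mapsto a'$ induces an $E$-isomorphism $E\langle a\rangle\to E\langle a'\rangle$. Its restriction to $E(\Lambda_n(a))$ extends to each finite Galois extension of that field so as to commute with $\Gal(\K)$, and it does so in finitely many ways. In the limit we get an equivariant isomorphism $E\langle a\rangle^s\to E\langle a'\rangle^s$ fixing $E$, so $a'\in Y$. By compactness one $X(U')$ is contained in $Y$.

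The variety of pairs consisting of a point $u\in U$ and an isomorphism between the torsors above $\Lambda_n(a)$ and $u$ is finite \'etale over $U$. It has a $\K$-point above $\Lambda_n(a)$. The component $V$ through this point is smooth and absolutely irreducible, and it maps onto $U$. Let $f$ be the composition of $V\to U$ with $\Lambda_n^{-1}$. It is nonconstant because $a$ is not algebraic over $E$.
\end{proof}

\subsection{Galois sorts}

An \emph{embedding problem} over a closed field $E$ is an epimorphism $\alpha:\Delta\to\Gal(L/E)$, where $\Delta$ is a finite group and $L/E$ is a finite Galois extension. A \emph{solution} is a continuous homomorphism $\theta:\Gal(\K)\to\Delta$, not necessarily onto, such that $\alpha\theta$ is the restriction map.

\begin{definition}
The \emph{Galois sort} of $\alpha$ is the set of solutions modulo conjugation by $\ker\alpha$. A set interpretable over $K$ is \emph{internal to the Galois sorts} if it is covered by the images of finitely many $K$-definable maps defined on products of Galois sorts over $K$.
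\end{definition}

The Galois sort of $\alpha$ is the set of isomorphism classes of Galois $\K$-algebras with group $\Delta$ whose algebra of $\ker\alpha$-invariants is identified with $L\otimes_E\K$. It is therefore interpretable over $E$. If $\sigma\in\Aut(\K/E)$ is extended to $\K^s$ so as to fix $E^s$, then $\sigma$ sends the class of $\theta$ to the class of
\begin{equation}\label{Action}
g\mapsto\theta(\sigma^{-1}g\sigma).
\end{equation}

The complete system $S(K)$ consists of the cosets of the open normal subgroups of $\Gal(K)$, sorted by index, with the group laws of the finite quotients and the projections between them. Its automorphisms correspond to those of $\Gal(K)$.

\begin{fact}[Cherlin--van den Dries--Macintyre, see \cite{Ch02}]\label{CDM}
Tuples from the complete system of a field are coded, up to conjugation, by tuples from the field, and formulas about the complete system translate uniformly into formulas about the codes. In particular $S(K)\preceq S(\K)$, and $S(\K)$ is saturated.
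\end{fact}

\section{Imaginaries}\label{Imag}

The main results of this section are essentially due to Chatzidakis. Lemma \ref{Amalg} is a version of \cite[Theorem 2.1]{Ch19} and Proposition \ref{Code} is a weak form of \cite[Theorem 4.2]{Ch19}. The passage from one to the other follows Hrushovski's method \cite{Hrushovski}. We give direct proofs of the forms we use.

\subsection{Amalgamation}

\begin{lemma}\label{Ext}
Let $B$ be a parameter set, $E=\acl(KB)\cap\K$, and $N\supseteq E$ a closed field. For every finite tuple $a$ in $\K$ there is $a'\equiv_{\acl(KB)}a$ with $E\langle a'\rangle$ independent from $N$ over $E$.
\end{lemma}
\begin{proof}
Let $X$ be the set of realizations of $\tp(a/\acl(KB))$. The ideal $I_n$ of polynomials over $\K$ vanishing on $\Lambda_n(X)$ is invariant under $\Aut(\K/\acl(KB))$, so its field of definition lies in $E$. Thus $I_n$ is generated by the ideal of $\Lambda_n(a)$ over $E$, and it is prime since $\K/E$ is regular. Finitely many polynomials outside $I_n$ are therefore simultaneously nonzero at some point of $\Lambda_n(X)$. As $\Lambda_m$ is a polynomial function of $\Lambda_n$ for $m\le n$, compactness gives $a'$.
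\end{proof}

\begin{lemma}\label{Amalg}
Let $A,B,C_1,C_2$ be closed fields containing the closed field $E$, and let $N\preceq\K$ be a small model containing them. Suppose that each of the pairs $(A,B)$, $(A,C_1)$, $(B,C_2)$ is independent over $E$, and that $\varphi:C_1^s\to C_2^s$ is equivariant over $E$. Then there are a closed field $C$, independent from $N$ over $E$, and isomorphisms
$$\psi_1:(AC_1)^s\to(AC)^s,\qquad\psi_2:(BC_2)^s\to(BC)^s,$$
equivariant over $A$ and $B$ respectively, such that $\psi_1(C_1)=C$ and $\psi_1=\psi_2\varphi$ on $C_1^s$.
\end{lemma}
\begin{proof}
In some large extension of $N^s$ choose an $E^s$-isomorphism $\psi$ from $C_1^s$ onto a field $\tilde C$ independent from $N^s$ over $E^s$. The extensions of $E^s$ involved are regular, so independent ones are linearly disjoint. Hence $\psi$ extends to an $A^s$-isomorphism $\psi_1$ of $(AC_1)^s$ onto $A'=(A\tilde C)^s$, and $\psi\varphi^{-1}$ extends to a $B^s$-isomorphism $\psi_2$ of $(BC_2)^s$ onto $B'=(B\tilde C)^s$.

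Transport the action of $\Pi=\Gal(N)$ to $A'$ and $B'$ along $\psi_1$ and $\psi_2$. The two actions agree on $\tilde C$ because $\varphi$ is equivariant. Since $A'$ and $B'$ are independent regular extensions of $\tilde C$, we get an action on $A'B'$. On $A^sB^s$ it is the natural one.

We claim that $A'B'$ and $N^s$ are linearly disjoint over $A^sB^s$. Suppose $\sum n_id_i=0$, where $n_i\in N^s$ and the $d_i$ lie in the ring generated by $A'\cup B'$ and are not all zero. We may view the $d_i$ as functions on a component, over $N^s$, of a fibre product $W_A\times_WW_B$. Here $W$ is a smooth $E^s$-variety with function field in $\tilde C$, and $W_A$, $W_B$ are finite \'etale covers of $W$ defined over $A^s$ and $B^s$. The set $W(E^s)$ is dense, so some point above it is not a common zero of the $d_i$. Its images in $W_A$ and $W_B$ are rational over $A^s$ and $B^s$. Evaluating there gives a nontrivial linear relation among the $n_i$ over $A^sB^s$, and the claim follows.

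So $\Pi$ acts continuously on $D=N^sA'B'$, extending its action on $N^s$. If $D_0$ is the fixed field, then $D=D_0\otimes_NN^s$. As $t$ is a $p$-basis of $D$, the field $D_0$ is a regular extension of $N$ with $p$-basis $t$. Take $N'\supseteq D_0$ as in Lemma \ref{SameGal} and embed it elementarily in $\K$ over $N$. This embeds $D\subseteq N'\otimes_NN^s$ in $\K^s$ over $N^s$, and $\Gal(\K)$ acts on it through $\Pi$ as prescribed. We take $C=\psi(C_1)$.
\end{proof}

\begin{lemma}\label{NoReal}
\begin{itemize}
\item[(i)] If $E$ is closed and $\eta$ is a small tuple from Galois sorts over $E$, then $\acl(E\eta)\cap\K=E$.
\item[(ii)] A definable map from a product of Galois sorts to $\K$ has finite image.
\end{itemize}
\end{lemma}
\begin{proof}
Let $a\in\K\setminus E$. Choose a closed $C_1\supseteq E(a)$ such that solutions representing $\eta$ factor through $\Gal(C_1)$. Given a small model $N\supseteq C_1$, Lemma \ref{Amalg} with $A=B=E$ and $C_2=C_1$ yields $\psi:C_1^s\to C^s$, equivariant over $E$, with $\psi(a)\notin N$. Since $\psi|_{C_1}$ is elementary and $\K/C_1$ is regular, $\psi$ extends to an automorphism $\sigma$ of $\K^s$ preserving $\K$. By \eqref{Action}, $\sigma$ fixes $\eta$. As $N$ was arbitrary, $a\notin\acl(E\eta)$. This proves (i). By (i), the image in (ii) lies in any closed field over which the map is defined. Being small and definable, it is finite.
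\end{proof}

\subsection{The field attached to an imaginary}

\begin{proposition}\label{Code}
Let $e\in\K^{\eq}$ and $E=\acl(Ke)\cap\K$. Then $e\in\dcl(E\eta)$ for a tuple $\eta$ from Galois sorts over $E$.
\end{proposition}
\begin{proof}
Write $e=\pi(a)$, with $\pi$ a $K$-definable map and $a$ a tuple in $\K$. For each $n$ and each finite Galois extension $M$ of $E(\Lambda_n(a))$, the map $\Gal(M/E(\Lambda_n(a)))\to\Gal(M\cap E^s/E)$ is an embedding problem over $E$, and restriction to $M$ is a solution. Let $\eta$ list the classes of all these solutions. We make two observations.

First, if $b\equiv_{E\eta}a$, then some isomorphism $E\langle a\rangle^s\to E\langle b\rangle^s$, equivariant over $E$, sends $a$ to $b$. Indeed, let $b=\sigma(a)$ with $\sigma$ fixing $E^s$ and $\eta$. By \eqref{Action}, for each $M$ there is $\delta_M$ in the kernel of the corresponding embedding problem such that $\sigma^{-1}g\sigma=\delta_Mg\delta_M^{-1}$ on $M$ for all $g\in\Gal(\K)$. There are finitely many choices for each $\delta_M$, so we can choose them compatibly. If $\delta$ is their limit, then $\sigma\delta$ is the required map.

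Second, $\acl(Ee\eta)\cap\K=E$. By Lemma \ref{NoReal}(ii), an element of $\dcl(Ee\eta)\cap\K$ lies in a finite $Ee$-definable set, hence in $E$. An element of $\acl(Ee\eta)\cap\K$ is a root of a monic polynomial with coefficients of this kind.

Now let $(a',e')\equiv_{E\eta}(a,e)$. We must show that $e'=e$. By the second observation and Lemma \ref{Ext}, we can move $a'$ over $Ee'\eta$ so that $E\langle a'\rangle$ is independent from $E\langle a\rangle$ over $E$. In the same way choose $b\equiv_{Ee\eta}a$ with $E\langle b\rangle$ independent from $E\langle a\rangle$, and $b'\equiv_{Ee'\eta}a'$ with $E\langle b'\rangle$ independent from $E\langle a'\rangle$. By the first observation, some isomorphism equivariant over $E$ sends $b$ to $b'$. Lemma \ref{Amalg} then gives $c$ with $c\equiv_{Ea}b$ and $c\equiv_{Ea'}b'$. Since $\pi(b)=\pi(a)$ and $\pi(b')=\pi(a')$, we get $e=\pi(c)=e'$.
\end{proof}

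\begin{definition}
For a parameter set $B$ we put $[B]=(\acl(KB)\cap\K)^{\alg}$. Parameter sets are \emph{independent} if the corresponding fields are independent over $k$.
\end{definition}

The field $[x]$ is algebraic over the values $f(x)$ of the $K$-definable maps $f$ into $\K$. Consequently, for $x$ realizing a fixed type over $K$, the independence of $x$ and $y$ is a type-definable condition on $(x,y)$.

\begin{corollary}\label{Join}
For all parameter sets $B,B'$ we have $[B,B']=([B][B'])^{\alg}$.
\end{corollary}
\begin{proof}
It suffices to treat two imaginaries $e,e'$. Take $E,\eta$ and $E',\eta'$ as in Proposition \ref{Code}. The field $E''=(EE')^s\cap\K$ is closed, and $e,e'\in\dcl(E''\eta\eta')$. By Lemma \ref{NoReal}(i), $\acl(Kee')\cap\K\subseteq E''$. The other inclusion is clear.
\end{proof}

\section{Coordinate fields}\label{Coord}

In this section and the next, $F$ is a field interpretable over $K$, identified with its set of $\K$-points. \emph{We assume that some $K$-definable map $F\to\K$ has infinite image.} An \emph{affine map} is a map $x\mapsto\lambda x+b$ with $\lambda\in F^\times$ and $b\in F$. We may replace $K$ by a larger small model $K_1$. By Corollary \ref{Join} this replaces $[B]$ by $([B]K_1)^{\alg}$.

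\subsection{Generic elements}

Invariant measures are a familiar substitute for forking in the construction of generic types, see for instance \cite{MOS}. We use them as follows.

\begin{definition}
A global type $\mathfrak q$ in $F$ is \emph{generic} if, for every parameter set $B$ and every $y$ realizing $\mathfrak q$ over $\acl(KB)$, the image of $y$ under any affine map defined over $KB$ is independent from $B$. Such a $y$ is called \emph{generic over $B$}, or just \emph{generic} when $B$ is empty. A pair $(\mu,y)$ is generic over $B$ if $\mu$ is generic over $B$ and $y$ is generic over $B\mu$.
\end{definition}

The set of generic types is invariant under affine maps and under $\Aut(\K/K)$. A generic type is not realized, as otherwise $[x]=k$ for all $x\in F$.

\begin{lemma}
After enlarging $K$, generic types exist.
\end{lemma}
\begin{proof}
The group of affine maps is solvable, hence amenable. So $F$ carries an invariant finitely additive probability measure. Let $\mathcal Q$ be the set of global types all of whose formulas have positive measure. It is nonempty and invariant under affine maps.

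For a $K$-definable $f:F\to\K^n$, push the measure forward to the constructible subsets of $\Omega^n$. Like every finitely additive probability measure on the definable sets of an $\omega$-stable structure, the result is a countable convex combination of types. These are the generic types of irreducible varieties $V_{f,j}$. Choose a small model $K_1\succeq K$ such that all $V_{f,j}$, for all $f$, are defined over $K_1^{\alg}$.

Let $\mathfrak q\in\mathcal Q$, and let $Z$ be the smallest Zariski closed set such that $\mathfrak q$ implies $f(y)\in Z$. Let $Z'$ be the closure of the union of those $V_{f,j}$ that lie in $Z$. Then $Z\setminus Z'$ has measure zero, so $Z=Z'$, and $Z$ is defined over $K_1^{\alg}$. If $y$ realizes $\mathfrak q$ over $\acl(K_1B)$, then $f(y)$ has transcendence degree $\dim Z$ both over $K_1$ and over $[K_1,B]$. As this holds for all $f$, the element $y$ is independent from $B$ relative to the base $K_1$. By the invariance of $\mathcal Q$, all its members are generic relative to $K_1$.
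\end{proof}

From now on we assume that generic types exist.

\subsection{The construction}

\begin{lemma}\label{Def}
Let $A,B\subseteq\Omega$ be algebraically closed and independent over $k$. Let $w\in(AB)^{\alg}$ have minimal polynomial $P$ over $AB$. Below, $A_0$ and $B_0$ denote separably closed fields with $k\subseteq A_0\subseteq A$ and $k\subseteq B_0\subseteq B$.
\begin{itemize}
\item[(i)] $w\in(A_0B)^s$ if and only if $P$ has its coefficients in $A_0B$.
\item[(ii)] There is a smallest $A_0$ with $w\in(A_0B)^s$.
\item[(iii)] If $w\in(A_0B)^s\cap(AB_0)^s$, then $w\in(A_0B_0)^s$.
\end{itemize}
\end{lemma}
\begin{proof}
The field $AB$ is perfect, so $P$ is separable. The extension $A/A_0$ is primary, hence so is $AB/A_0B$, and separable irreducible polynomials over $A_0B$ stay irreducible over $AB$. This gives (i). For $c\in AB$, the pairs $(\alpha,\beta)\in(A\otimes_kB)^2$ with $\alpha=c\beta$ form an $A$-subspace, which is defined over an intermediate field $A_1$ exactly when $c\in A_1B$. A subspace has a smallest field of definition, and (ii) follows. Finally, $A_0B\cap AB_0=A_0B_0$ by linear disjointness, which gives (iii).
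\end{proof}

By its minimality, the field in (ii) does not change when $A$ is enlarged while staying independent from $B$. The next definition adapts the use of generic translates in the Weil--Hrushovski theorem and its version for separably closed fields \cite{Bouscaren,BD}.

\begin{definition}
Let $r:F\to\K^n$ be $K$-definable and $x\in F$. The \emph{coordinate field} $C_r(x)$ is the smallest separably closed field between $k$ and $[x]$ such that
$$r(\mu x+y)\in\bigl(C_r(x)[\mu,y]\bigr)^s$$
for every pair $(\mu,y)$ generic over $x$.
\end{definition}

This field exists by Corollary \ref{Join} and Lemma \ref{Def}(ii). We get the same field if we use only pairs generic over a given $B\ni x$, because every pair generic over $x$ is sent to such a pair by an automorphism fixing $x$ and $[x]$ pointwise.

\begin{proposition}\label{CProp}
\begin{itemize}
\item[(i)] For all $x,b\in F$ and $\lambda\in F^\times$,
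$$\bigl(C_r(\lambda x+b)[\lambda,b]\bigr)^s=\bigl(C_r(x)[\lambda,b]\bigr)^s.$$
\item[(ii)] If $x$ and $x'$ are independent, then $C_r(x+x')\subseteq(C_r(x)C_r(x'))^s$.
\item[(iii)] $C_r(x)$ is the separable closure of a finitely generated extension of $k$, and its transcendence degree over $k$ is bounded independently of $x$.
\item[(iv)] For every $K$-definable $f:F\to\K^m$ there is $r$ such that $f(x)\in C_r(x)^{\alg}$ for all $x$.
\end{itemize}
\end{proposition}
\begin{proof}
(i) If $(\mu,y)$ is generic over $(x,\lambda,b)$, then so is $(\mu\lambda,\mu b+y)$. Hence
$$r\bigl(\mu(\lambda x+b)+y\bigr)\in\bigl(C_r(x)[\mu\lambda,\mu b+y]\bigr)^s\subseteq\bigl(C_r(x)[\lambda,b][\mu,y]\bigr)^s.$$
For the inclusion we use Corollary \ref{Join} and the fact that $[\lambda,b][\mu,y]$ is perfect. Lemma \ref{Def}(ii), with $A=[x,\lambda,b]$, gives $C_r(\lambda x+b)\subseteq(C_r(x)[\lambda,b])^s$. The inverse affine map gives the other inclusion.

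(ii) By (i), $C_r(x+x')$ lies in both $(C_r(x)[x'])^s$ and $([x]C_r(x'))^s$. Apply Lemma \ref{Def}(iii).

(iii) By Corollary \ref{Join} and compactness, there is a $K$-definable $u:F\to\K^m$ such that $r(\mu x+y)$ is algebraic of bounded degree over $K(u(x),u(\mu),u(y))$ for all $x,\mu,y$. So there is a power $q$ of $p$ such that $C_r(x)\subseteq k(u(x)^{1/q})^s$ for all $x$. This bounds the transcendence degree. Let $v$ be a transcendence basis of $C_r(x)$, and extend it to a transcendence basis $(v,v')$ of $k(v,u(x)^{1/q})$. Then $C_r(x)^{q'}\subseteq k(v,v')^s$ for some power $q'$ of $p$. An element of $k(v,v')^s$ that is algebraic over $k(v)$ is separable over it. Therefore $k(v)^s\subseteq C_r(x)\subseteq k(v^{1/q'})^s$, and $C_r(x)$ is a finite extension of $k(v)^s$.

(iv) The same compactness argument gives $r$ such that $f((z-y)/\mu)$ is algebraic over $K(r(z),r(\mu),r(y))$ whenever $\mu\ne0$. Take $(\mu,y)$ generic over $x$ and $z=\mu x+y$. Then $f(x)$ is algebraic over $C_r(x)[\mu,y]$, and hence, by independence, over $C_r(x)$.
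\end{proof}

Let $d_r$ be the maximum of $\trdeg(C_r(x)/k)$ over $x\in F$.

\begin{lemma}\label{Gen}
Let $y$ be generic. Then $\trdeg(C_r(y)/k)=d_r$ for every $r$. If moreover $y$ is independent from $B$, then $y$ is generic over $B$.
\end{lemma}
\begin{proof}
Choose $x$ with $\trdeg(C_r(x)/k)=d_r$. After conjugating $y$ we may assume that it is generic over $x$, so that $b=y-x$ is independent from $x$. By Proposition \ref{CProp}(i), $C_r(y)[b]$ has transcendence degree $d_r$ over $[b]$. This proves the first claim.

Suppose that $y'\equiv_Ky$ is independent from $B'$, and that $z$ is its image under an affine map defined over $KB'$. By Proposition \ref{CProp}(i), $C_r(z)[B']$ has transcendence degree $d_r$ over $[B']$. As $d_r$ is maximal, $C_r(z)$ is independent from $[B']$. This holds for all $r$, so $z$ is independent from $B'$ by Proposition \ref{CProp}(iv).

Now if $y$ is independent from $B$, then Lemma \ref{Ext} (applied to a real tuple representing $y$) and compactness give a global extension of $\tp(y/\acl(KB))$ whose realizations over any $\acl(KB')$ are independent from $B'$. By the previous paragraph this extension is generic.
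\end{proof}

We will use Lemma \ref{Gen} without further mention.

\section{The tangent representation}\label{Tangent}

By our assumption on $F$ and Proposition \ref{CProp}(iv), we can fix $r$ with $d=d_r>0$. We write $C(x)$ for $C_r(x)$.

\subsection{Tangent spaces}

For generic $x$, let $T(x)$ be the space of $k$-derivations $C(x)\to\Omega$. By Proposition \ref{CProp}(iii) it has dimension $d$ over $\Omega$. If $x$ is independent from $B$, then each $\xi\in T(x)$ extends uniquely to a derivation of $(C(x)[B])^s$ that vanishes on $[B]$.

Let $g$ be an affine map whose coefficients are independent from $x$. Take for $B$ any set that contains them and is independent from $x$. By Proposition \ref{CProp}(i), extending $\xi$ and restricting to $C(gx)$ defines an isomorphism
$$dg:T(x)\to T(gx).$$
It does not depend on $B$. Hence $d(gh)=dg\circ dh$ whenever $x$ is independent from the coefficients of $g$ and $h$ taken together. We write $\tau_y$ for the differential of the translation by $y$, and $m_\lambda$ for that of the multiplication by $\lambda$.

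For independent generic elements $x,y$, let $\theta_{yx}$ be the composite
$$T(x)\xrightarrow{\ \tau_y\ }T(x+y)\xrightarrow{\ \tau_x^{-1}\ }T(y).$$
Let $x,y,w$ be independent generic elements, and identify $T(x)$, $T(y)$, $T(w)$ and $T(x+y)$ with $T(x+y+w)$ by means of translations. By the chain rule, each of $\theta_{yx}$, $\theta_{wy}$, $\theta_{wx}$, $\theta_{w,x+y}$ and $\tau_y$ becomes the identity. Thus
\begin{equation}\label{Cocycle}
\theta_{wy}\theta_{yx}=\theta_{wx},\qquad\theta_{w,x+y}\,\tau_y=\theta_{wx}.
\end{equation}

Now let $x,x'$ be any generic elements, possibly dependent. We identify $\xi\in T(x)$ with $\xi'\in T(x')$ if $\theta_{wx}\xi=\theta_{wx'}\xi'$ for a generic $w$ independent from $(x,x')$. The choice of $w$ is irrelevant: compare two choices with a third one, independent from everything, and use \eqref{Cocycle}. In this way all the spaces $T(x)$ are identified with a single $d$-dimensional space $\T$. By \eqref{Cocycle}, \emph{the map $\tau_y:T(x)\to T(x+y)$ is the identity of $\T$ whenever $x$ and $y$ are independent and generic}.

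\begin{proposition}\label{Rep}
There is a unital ring homomorphism $\rho:F\to\mathrm{End}_\Omega(\T)$ such that $\rho(\lambda)$ is $m_\lambda:T(x)\to T(\lambda x)$ for every $\lambda\neq0$ and every generic $x$ independent from $\lambda$.
\end{proposition}
\begin{proof}
If $x,y$ are generic and $x,y,\lambda$ are independent, then $m_\lambda\tau_y=\tau_{\lambda y}m_\lambda$ on $T(x)$. So $m_\lambda$ gives the same endomorphism of $\T$ at $x$ and at $x+y$, and by symmetry at $y$. Any two choices of $x$ can be compared with a common $y$, so $\rho(\lambda)$ is well defined. Put $\rho(0)=0$. By the chain rule $\rho$ is multiplicative, and $\rho(1)=1$.

Let $\lambda,\lambda'\neq0$. Choose independent generic elements $x,y,y'$, jointly independent from $(\lambda,\lambda')$. Then $u=\lambda x+y$ and $u'=\lambda'x+y'$ are independent and generic, and
$$u+u'=(\lambda+\lambda')x+(y+y').$$
Extend $\xi\in T(x)$ to $(C(x)[\lambda,\lambda',y,y'])^s$. Its restrictions to $C(u)$, $C(u')$ and $C(u+u')$ represent $\rho(\lambda)\xi$, $\rho(\lambda')\xi$ and $\rho(\lambda+\lambda')\xi$. This is true also when $\lambda+\lambda'=0$, since then $C(u+u')\subseteq[y,y']$.

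By Proposition \ref{CProp}(ii), $C(u+u')$ lies in $(C(u)C(u'))^s$. On this field $\xi$ is the sum of two derivations. The first agrees with $\xi$ on $C(u)$ and vanishes on $C(u')$, and the second does the opposite. On $C(u+u')$ they restrict to $\tau_{u'}(\xi|_{C(u)})$ and $\tau_u(\xi|_{C(u')})$. Hence $\rho(\lambda+\lambda')\xi=\rho(\lambda)\xi+\rho(\lambda')\xi$.
\end{proof}

\subsection{Definability}

So far $\rho$ is only an abstract homomorphism. To compute it we need to read off a tangent vector from finitely many values of $r$.

\begin{lemma}\label{Detect}
Let $x$ be generic, $0\ne\xi\in T(x)$, and $B\ni x$ a parameter set. There is a pair $(\mu,y)$, generic over $B$, such that the extension of $\xi$ to $(C(x)[\mu,y])^s$ does not vanish on $r(\mu x+y)$.
\end{lemma}
\begin{proof}
Enlarge $B$ so that $[B]$ contains the values of $\xi$. The kernel $A_0$ of $\xi$ is a proper separably closed subfield of $C(x)$. Let $(\mu,y)$ be generic over $B$, and let $w$ be a coordinate of $r(\mu x+y)$ with $\xi w=0$. By Lemma \ref{Def}(i), the minimal polynomial $P$ of $w$ over $[B][\mu,y]$ has its coefficients in $C(x)[\mu,y]$. Applying $\xi$ to them gives a polynomial over $[B][\mu,y]$ of smaller degree that vanishes at $w$. So $\xi$ kills the coefficients of $P$. Since $[B]$ and $[\mu,y]$ are linearly disjoint over $k$, the constants of $\xi$ in $C(x)[\mu,y]$ form the field $A_0[\mu,y]$. Thus $w\in(A_0[\mu,y])^s$. By the minimality of $C(x)$, this cannot hold for all $(\mu,y)$ and all $w$.
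\end{proof}

\begin{proposition}\label{Embed}
The field $F$ embeds definably in a finite extension of $\K$.
\end{proposition}
\begin{proof}
Fix independent generic elements $x,x'$. By Lemma \ref{Detect}, applied at most $d$ times, there are pairs $(\mu_i,y_i)$, each generic over $x,x'$ and the preceding pairs, such that
$$\ev:T(x')\to\Omega^n,\qquad\xi\mapsto\xi w,$$
is injective. Here $w$ is the concatenation of the tuples $r(\mu_ix'+y_i)$. Let $c$ list the pairs $(\mu_i,y_i)$. Let $v$ be a separating transcendence basis of $C(x)$ over $k$, and use the derivations $\partial/\partial v_j$ as a basis of $\T$.

Let $Z$ be the type-definable set of those $\lambda\in F^\times$ that are independent from $(x,x',c)$. For $\lambda\in Z$ put $b_\lambda=x'-\lambda x$. Then $b_\lambda$ is generic, and $\lambda,x,b_\lambda,c$ are independent. The affine map with coefficients $\lambda,b_\lambda$ sends $x$ to $x'$, and its differential is $\rho(\lambda)$. So the matrix of $\ev\circ\rho(\lambda)$ is
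$$J(\lambda)=\bigl(\partial w_i/\partial v_j\bigr),\quad\text{computed in }\bigl(k(v)[\lambda,b_\lambda,c]\bigr)^s\text{ with }[\lambda,b_\lambda,c]\text{ constant}.$$

We show that $J$ is relatively definable on $Z$. Given $\lambda\in Z$, there are polynomials $P_i$ with integer coefficients and a tuple $\gamma$ in $[\lambda,b_\lambda,c]$ such that
$$P_i(w_i,v,\gamma)=0\quad\text{and}\quad\frac{\partial P_i}{\partial w_i}(w_i,v,\gamma)\neq0\quad\text{for all }i.$$
The coordinates of $\gamma$ are roots of monic polynomials whose coefficients are given by $K$-definable functions of $(\lambda,b_\lambda,c)$. Fix these functions and the $P_i$. The existence of such a $\gamma$ in $\Omega$ is then a first-order condition on $\lambda$, because only extensions of $\K$ of bounded degree are involved. For any $\lambda\in Z$ satisfying the condition, any witness $\gamma$ lies in $[\lambda,b_\lambda,c]$, and so
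$$J(\lambda)_{ij}=-\frac{\partial P_i/\partial v_j}{\partial P_i/\partial w_i}(w_i,v,\gamma).$$
By compactness finitely many such conditions cover $Z$. In particular the entries of $J(\lambda)$ have bounded degree over $\K(v)$. They are fixed by $\Aut(\Omega/\K(v))$, which permutes the witnesses. So they lie in $\K(v)^{1/q}$ for a fixed power $q$ of $p$. This is a finite extension of $\K$, and the formulas above define $J$ on $Z$.

Composing with a left inverse of $\ev$, we find a finite extension $L$ of $\K$ such that $\rho|_Z$ is a relatively definable map into $M_d(L)$. Every $\lambda\in F$ is a difference of two elements of $Z$, namely $(\lambda+y)-y$ with $y$ generic over $(\lambda,x,x',c)$. Hence the graph of $\rho$ is the type-definable set
$$\{(a-b,\ \rho(a)-\rho(b))\ :\ a,b\in Z\}\subseteq F\times M_d(L).$$
A map between definable sets with type-definable graph is definable, so $\rho$ is definable.

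The $\K$-span of $\rho(F)$ is a nonzero commutative $\K$-algebra of finite dimension. Its quotient by a maximal ideal is a finite extension of $\K$, and $F$ embeds definably in it.
\end{proof}

\section{Main proof}

We first deal with fields internal to the Galois sorts and with subfields of finite extensions. The general case reduces to these two.

\subsection{Galois case}

\begin{proposition}\label{GalCase}
A field interpretable in $K$ and internal to the Galois sorts is isomorphic to a field interpretable in $S(K)$.
\end{proposition}
\begin{proof}
The solutions of an embedding problem over $K$, together with their conjugacy relation, are interpretable in $S(\K)$ over $S(K)$. Let $R$ be a $K$-definable relation on Galois sorts, and $\tilde R$ its pullback to tuples of solutions. It suffices to show that $\tilde R$ is definable in $S(\K)$ over $S(K)$. Both $\tilde R$ and the formulas of $S(\K)$ are expressed in the saturated field $\K$ (Fact \ref{CDM}). By compactness it is therefore enough to show that $\tilde R$ is invariant under $\Aut(S(\K)/S(K))$.

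So let $\psi$ be an automorphism of $\Gal(\K)$ that commutes with the restriction to $\Gal(K)$. Let $g\in\Gal(\K)$ act on the fraction field of $\K^s\otimes_{K^s}\K^s$ as $g\otimes\psi(g)$. The fixed field is a regular extension of the first copy of $\K$, with $p$-basis $t$. By Lemma \ref{SameGal} it lies in an elementary extension $N'$ of that copy with the same Galois group. By Fact \ref{EET}, the embedding $j:\K\to N'$ given by the second copy is elementary as well. It fixes $K$, and it sends the class of a solution $\theta$ to the class of $\theta\psi$. Hence $\psi$ preserves $\tilde R$.
\end{proof}

\subsection{Subfield case}

For existentially definable subfields of a large field, results of the following kind are due to Fehm \cite{Fehm} and Anscombe \cite{Anscombe}.

\begin{proposition}\label{Sub}
Let $L$ be a finite extension of $\K$ and $F\subseteq L$ an infinite subfield definable in $\K$. Then $F$ contains $\K^q$ for some power $q$ of $p$. Consequently $F$ is definably isomorphic to a finite extension of $\K$.
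\end{proposition}
\begin{proof}
By Lemma \ref{Param} there are a smooth absolutely irreducible variety $V$ over $\K$ and a nonconstant $f\in L(V)$ with $f(V(\K))\subseteq F$. If $df=0$, then the characteristic is $p$ and $f\in L\cdot\K(V)^p$. In that case we regard $f$ as a function on the Frobenius twist of $V$. This twist is defined over $\K^p$, and its $\K^p$-points are the images of the points of $V(\K)$. As $f$ is nonconstant, the step can be repeated only finitely often. We arrive at a PAC field $K_0=\K^q$, a smooth absolutely irreducible variety $V_0$ over $K_0$, and $f\in L(V_0)$ with $df\ne0$. After shrinking $V_0$, the function $f$ is regular and $f(V_0(K_0))\subseteq F$.

The field $L_0=K_0F$ is finite over $K_0$, because the degree of imperfection is finite. Since $V_0(K_0)$ is dense, we may view $f$ as a $K_0$-morphism from $V_0$ to the affine space underlying $L_0$. Choose $a\in V_0(K_0)$ with $df_a\neq0$, and a $K_0$-basis $e_1,\dots,e_n$ of $L_0$ inside $F$. Define
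$$h:V_0^n\to L_0,\qquad h(z_1,\dots,z_n)=\sum_je_j\bigl(f(z_j)-f(a)\bigr).$$
This map sends $K_0$-points into $F$, and it vanishes at $\bar a=(a,\dots,a)$. Its differential at $\bar a$ is onto, since the image contains $e_1u,\dots,e_nu$ for some $u\in L_0^\times$.

Let $\beta\in K_0^\times$. The variety $h(z)=\beta h(z')$ is smooth at $(\bar a,\bar a)$, and so is its projection to the variable $z'$. Hence its component through this point is absolutely irreducible, and $h(z')$ does not vanish identically on it. As $K_0$ is PAC, the component has a $K_0$-point with $h(z')\ne0$. Then $\beta=h(z)/h(z')\in F$.

Thus $F$ is a finite extension of $\K^q$. So $F^{1/q}$ is a finite extension of $\K$, and $x\mapsto x^q$ is a definable isomorphism from it onto $F$.
\end{proof}

\subsection{General case}

\begin{proof}[Proof of Theorem \ref{Main}]
We work with the $\K$-points of $F$. Suppose first that every $K$-definable map $F\to\K$ has finite image. Then $\acl(Kx)\cap\K=K$ for all $x\in F$. By Proposition \ref{Code}, every $x\in F$ is definable over $K$ and a tuple from Galois sorts over $K$. By compactness $F$ is internal to the Galois sorts, so (ii) holds.

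Otherwise Propositions \ref{Embed} and \ref{Sub} give an isomorphism, definable with parameters in $\K$, between $F$ and a finite extension of $\K$. Once we fix the defining formula and the degree of the extension, the existence of suitable parameters is a first-order statement over $K$. It therefore holds in $K$, which is (i).

By Lemma \ref{NoReal}(ii), a set internal to the Galois sorts has no definable map onto $\K$, so the two cases exclude each other. The last assertion of the theorem is Proposition \ref{GalCase}.
\end{proof}

\end{document}
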